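\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dom}{Dom}
\newcommand{\tg}{{\mathsf{t}}}
\newcommand{\s}{{\mathsf{s}}}
\newcommand{\ii}{{\mathsf{i}}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}

\title[When is the leaf space a groupoid?]{When is the leaf space of a multiplicative foliation a groupoid?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the multiplicative foliations on a target-connected Lie groupoid whose leaf space is a groupoid, assuming neither completeness nor constant rank. For a complete regular foliation, the leaf space is a Hausdorff Lie groupoid exactly when the foliation of the base is simple, the induced connection has trivial holonomy, and the leaves through the units form a closed set.

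The results are applied to the reduction of Dirac groupoids to Poisson groupoids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Lie group $G$, the leaves of a multiplicative foliation are the cosets of a connected normal subgroup $N$. The leaf space is therefore always a group, and it is a Lie group exactly when $N$ is closed. This paper gives counterparts of these two statements for Lie groupoids.

\medskip

Let $S$ be a multiplicative foliation on a Lie groupoid $G\rr P$. Write $[g]$ for the leaf through $g$, and $g\sim h$ if $[g]=[h]$. Jotz \cite[Theorem 3.14]{Jot12} proved that if $S$ has constant rank and is \emph{complete} (see \S\ref{sec_prop}), then the groupoid structure descends to $G/S$ if and only if
\begin{equation}\tag{J}\label{J}
\bigl([p]\cap\s\inv(p)\bigr)\,g=[g]\cap\s\inv(\s(g))\quad\text{for all $g\in G$, where $p=\tg(g)$.}
\end{equation}
To our knowledge this is still the most general criterion. \'Alvarez constructs quotients in the pullback case \cite{Alv19} and for certain vacant double Lie groupoids \cite{Alv20}. In \cite{Haw08,JO11,CO20,LM26} the quotient groupoid is assumed to exist where it is needed, and \cite[\S3]{CO20} points out that it may be obstructed even for simple foliations. Jotz's criterion, like the theory of normal subgroupoid systems \cite[\S2.4]{Mac05}, only detects quotient maps that are fibrations of groupoids.

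\medskip

Assume for now that $G$ is $\tg$-connected. Our main result (Theorem \ref{main}) drops both completeness and constant rank. It states that $G/S$ is a groupoid if and only if
\begin{equation}\tag{C}\label{C}
g\sim g',\ h\sim h'\ \Longrightarrow\ gh\sim g'h'\quad\text{whenever both products exist}
\end{equation}
and every path in a $\tg$-fiber can be \emph{developed} into the leaf space. We call the second property \emph{path-completeness}. Unlike completeness, it is a necessary condition. The groupoid structure is unique, although two composable leaves need not contain composable arrows. The theorem is proved under a hypothesis weaker than $\tg$-connectedness, so that it contains Jotz's theorem and extends it to singular foliations (Corollary \ref{singular}).

We then turn to regular foliations with smooth leaf space. If $G/S$ is a Hausdorff manifold, path-completeness alone makes it a Lie groupoid (Theorem \ref{smooth} and Corollary \ref{simple}). In particular, \eqref{J} \emph{is automatic for complete simple foliations}, and a simple foliation with compact leaf space always has a Lie groupoid as its quotient. For complete $S$ we obtain the analogue of the closed subgroup criterion (Theorem \ref{closed}): the leaf space is a Hausdorff Lie groupoid if and only if $S\cap TP$ is simple, the induced connection on $AG/(S\cap AG)$ has trivial holonomy, and the union of the leaves through $P$ is closed. The first two conditions are those under which Jotz and Ortiz \cite{JO11} construct the quotient Lie algebroid.

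\medskip

Several ideas in the proofs are classical. Existence and uniqueness of developments play the role of completeness and univalence in Palais' globalization theory \cite{Pal57}. Multiplications are built from commuting left and right flows in \cite{CDW87}, and rectangles of paths are used for foliations in \cite{BH84}. Complete Lie algebroid actions are related to integrability in \cite{CF04,Alv20}; there the aim is to find some integration, whereas here the space of arrows is prescribed. Proposition \ref{cartan} adapts the usual proof of Cartan's closed subgroup theorem.

\medskip

Example \ref{quadric} gives a quotient group in which some products are represented by no pair of composable arrows. Example \ref{independent} shows that our two conditions are independent and that \eqref{C} cannot be weakened to \eqref{J}. We give no criterion for arbitrary groupoids with disconnected fibers: Example \ref{disconnected} shows that both our criterion and the uniqueness of the structure fail in that generality.

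In the last section we show that a $\tg$-connected Dirac groupoid with simple characteristic foliation reduces to a Poisson groupoid if and only if this foliation is path-complete.

\subsubsection*{\textbf{Notations and conventions}}
Manifolds are second countable and, unless stated otherwise, Hausdorff. We regard $P$ as a subset of $G$. The product $gh$ is defined if $\s(g)=\tg(h)$, the inversion is $\ii$, and $\ell_g$ is the left translation by $g$. Products in groupoids other than $G$ are usually written with $\star$. We set $T^\tg G=\ker T\tg$ and $AG=T^\tg G|_P$. For a section $a$ of $AG$, we write $a^l$ for its left invariant vector field and $\phi^a$ for the time-one flow of $a^l$. Thus $\phi^a(g)=g\,\phi^a(\s(g))$ whenever one side is defined.

\section{Foliations and tangent groupoids}

\subsubsection*{\textbf{Foliations}}
A \emph{foliation} is a smooth distribution $S$ that is integrable in the sense of Stefan and Sussmann. It is \emph{regular} if it has constant rank. The leaves are connected, second countable, immersed submanifolds, and each is preserved by the flows of the sections of $S$. A smooth map with values in a leaf is smooth as a map into that leaf. For these facts see \cite[Chapter I]{KMS93}. It is also shown there that the image of a smooth idempotent map is an embedded submanifold, whose tangent spaces are the images of the differential. We will often use the following observation.
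\begin{equation}\label{curve}
\text{A curve tangent to $S$ along which $\dim S$ is constant lies in one leaf.}
\end{equation}
Indeed, such a curve is locally an integral curve of $\sum_j f_j(\tau)Y_j$, where the $Y_j$ are sections of $S$ forming a basis along the curve.

A regular foliation is \emph{weakly simple} if its leaf space is a possibly non-Hausdorff manifold for which the projection is a submersion. This holds as soon as each point lies on a transversal of complementary dimension that meets every leaf at most once \cite[Chapter I]{Pal57}. The foliation is \emph{simple} if the leaf space is moreover Hausdorff.

\subsubsection*{\textbf{Tangent and cotangent groupoids}}
The differentials of the structure maps of $G\rr P$ define the Lie groupoid $TG\rr TP$. Its dual is the Lie groupoid $T^*G\rr (TP)^\circ$, whose source and target $\hat\s,\hat\tg$ are fiberwise linear and surjective, and whose product satisfies $(\alpha\star\beta)(v\star w)=\alpha(v)+\beta(w)$, see \cite{CDW87,Mac05}. Let $f$ be a morphism of Lie groupoids defined on $G$. The definitions give
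\begin{equation}\label{pullback}
\hat\s(f^*\alpha)=f^*\hat\s(\alpha),\qquad \hat\tg(f^*\alpha)=f^*\hat\tg(\alpha),\qquad f^*\alpha\star f^*\beta=f^*(\alpha\star\beta).
\end{equation}
In the last identity, $\alpha$ and $\beta$ are composable covectors at $f(g)$ and $f(h)$, with $\s(g)=\tg(h)$.

\section{Multiplicative foliations and their leaf spaces}

\begin{definition}
A foliation $S$ on a Lie groupoid $G\rr P$ is \emph{multiplicative} if it is a subgroupoid of $TG\rr TP$. We say that \emph{$G/S$ is a groupoid} if the set of leaves has a groupoid structure for which the projection $\pr\colon G\to G/S$ is a morphism. Its set of units is then $P/S:=\pr(P)$.
\end{definition}

\subsection{Examples}

\begin{example}\label{family}
Let $P\subseteq\R^n$ be open and connected, and let $G=P\times P$ be the pair groupoid, with $\tg(p,q)=p$. The map $d(p,q)=q-p$ is a submersion and a morphism to $(\R^n,+)$. Hence $S=\ker Td$ is a regular multiplicative foliation. The leaves in $d\inv(v)$ correspond to the components of
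\[P_v=P\cap(P-v).\]
The units form a single leaf. Condition \eqref{J} holds, since both sides equal $\{g\}$. If every $P_v$ is nonempty and connected, then $G/S$ is the group $\R^n$. This happens for $P=(0,\infty)$, although $\tg$ does not map every leaf onto $P$.
\end{example}

\begin{example}\label{quadric}
Let $\beta$ be a symmetric bilinear form of signature $(3,3)$ on $\R^6$, and take $P=\{x\mid|\beta(x,x)|<1\}$. Each $v\in\R^6$ lies in a plane $E$ of signature $(1,1)$. Since $E^\perp$ has signature $(2,2)$, the map
\[E\oplus E^\perp\to E\times\R,\qquad e+w\mapsto\bigl(e,\beta(e,e)+\beta(w,w)\bigr)\]
is open and surjective with connected fibers. The set $P_v$ is the preimage of
\[\{(e,r)\mid |r|<1,\ |r+2\beta(e,v)+\beta(v,v)|<1\},\]
which is convex and contains $(-v/2,0)$. So each $P_v$, including $P_0=P$, is nonempty and connected, and $G/S$ is the Lie group $\R^6$.

If $x-v$, $x$ and $x+v$ lie in $P$, then
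\[2\beta(v,v)=\beta(x+v,x+v)+\beta(x-v,x-v)-2\beta(x,x)<4.\]
For $\beta(v,v)\geq2$, no two arrows in the leaf $d\inv(v)$ are therefore composable. The square of this leaf cannot be computed from representatives.
\end{example}

\subsection{Properties of multiplicative foliations}\label{sec_prop}

Let $S$ be a multiplicative foliation, and set $F=S\cap TP$ and $K=S\cap AG$. Since $S$ is closed under $T\tg$ and under multiplication by zero vectors,
\begin{equation}\label{core}
S|_P=F\oplus K,\qquad S(g)\cap T^\tg_gG=T\ell_g\bigl(K(\s(g))\bigr).
\end{equation}
Both $F$ and $K$ are spanned by smooth sections, so their ranks are lower semicontinuous. The inversion preserves $S$ and induces an involution $[\ii]$ of $G/S$. Conjugating by it turns each statement below into a \emph{mirror} statement, in which $\s$ and $\tg$ are exchanged.

For regular $S$ we use the following facts from \cite[\S3]{Jot12} and \cite[Theorem 1]{JO11}.
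\begin{itemize}
\item $F$ and $K$ are subbundles, $T\s$ and $T\tg$ map the fibers of $S$ onto those of $F$, and $\s$ and $\tg$ map leaves of $S$ into leaves of $F$.
\item There is a flat partial $F$-connection $\nabla$ on $AG/K$ such that the class of a section $a$ of $AG$ is parallel if and only if $[a^l,\Gamma(S)]\subseteq\Gamma(S)$. We then call $a$ \emph{parallel}, and $\phi^a$ preserves $S$. Local parallel sections span $AG$.
\item $S$ is called \emph{complete} if $F$ is spanned by complete local vector fields $\bar X$, each of which is $\tg$-related to a complete section of $S$ with domain $\tg\inv(\dom\bar X)$. In that case $\tg$ maps every leaf of $S$ \emph{onto} a leaf of $F$.
\end{itemize}

Consider the condition
\begin{equation}\label{D}
g\sim g'\ \Longrightarrow\ \tg(g)\sim\tg(g').
\end{equation}
It holds if $S$ is regular. It also follows from \eqref{C}, because $\tg(g)=gg\inv$. Under \eqref{D} there are induced maps $[\s],[\tg]\colon G/S\to P/S$. Moreover, for $p\in P$ the map $\tg\colon[p]\to[p]$ is a smooth idempotent. Its image $[p]_\circ:=[p]\cap P$ is thus a connected submanifold of $[p]$ with tangent spaces given by $F$. So $F$ is a foliation with leaves $[p]_\circ$, and $P/S$ is its leaf space.

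\begin{definition}
A \emph{$\tg$-path} is a smooth map $c$ from an interval into a $\tg$-fiber. Two $\tg$-paths $c,k$ are \emph{congruent} on an interval $J$ if
\[c(\sigma)\inv c(\tau)\sim k(\sigma)\inv k(\tau)\qquad\text{for all }\sigma,\tau\in J.\]
A \emph{development} of a $\tg$-path $c\colon I\to G$ is a map $\xi\colon I\to G/S$ that has, near each point of $I$, the form $\xi(\tau)=[k(\tau)]$ with $k$ a $\tg$-path congruent to $c$.

A $\tg$-path $c\colon[0,1]\to G$ is \emph{developable} if, for each $g$ with $\s(g)\sim\s(c(0))$, it has a development starting at $[g]$. The foliation $S$ is \emph{path-complete} if every $\tg$-path on $[0,1]$ is developable.
\end{definition}

Under \eqref{D}, a development $\xi$ of $c$ has $[\tg]\circ\xi$ constant and $[\s](\xi(\tau))=[\s(c(\tau))]$. If $\s(g)=\s(c(0))$, then $\tau\mapsto[g\,c(0)\inv c(\tau)]$ is a development of $c$. Hence $S$ is path-complete whenever $\tg$, and so $\s$, maps each leaf onto a leaf of $F$. In particular, \emph{complete foliations are path-complete}.

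The next two lemmas give local existence and uniqueness of developments.

\begin{lemma}\label{transport}
Assume that $S$ is regular or satisfies \eqref{C}.
\begin{enumerate}
\item For $p\in P$ there is a smooth map $\chi$ from a neighborhood of $(p,p)$ in $[p]_\circ\times\tg\inv(p)$ to $G$ with
\[\tg(\chi(q,h))=q,\qquad\chi(q,h)\sim h,\qquad\chi(q,p)=q,\qquad\chi(p,h)=h.\]
\item If $c$ is a $\tg$-path and $\s(g)\sim\s(c(\tau_0))$, then there is a $\tg$-path $k$, defined and congruent to $c$ near $\tau_0$, with $k(\tau_0)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sections of $S$ that form a basis at $p$ form a frame along $[p]$ near $p$. Combining them with smooth coefficients, we get local sections $X_1,\dots,X_r$ of $S$ that restrict to a frame of $T[p]_\circ$ near $p$. Let $\varphi^j$ be the flow of $X_j$, and set
\[\Psi(u,h)=\varphi^1_{u_1}\circ\dots\circ\varphi^r_{u_r}(h)\]
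for $(u,h)$ near $(0,p)$ in $\R^r\times\tg\inv(p)$. Then $\Psi(u,h)\sim h$, so $\tg(\Psi(u,h))\in[p]_\circ$ by \eqref{D}. Also $\Psi(u,p)\in P$. The map $(u,h)\mapsto(\tg(\Psi(u,h)),h)$ into $[p]_\circ\times\tg\inv(p)$ is a local diffeomorphism at $(0,p)$. Let $\chi$ be its local inverse followed by $\Psi$.

(2) Call $p,q\in P$ \emph{related} if there is a germ of a diffeomorphism $\theta\colon(\tg\inv(p),p)\to(\tg\inv(q),q)$ with
\[\theta(h)\inv\theta(h')\sim h\inv h'\qquad\text{for all $h,h'$ near $p$.}\]
This is an equivalence relation. For $q$ near $p$ in $[p]_\circ$, the germ $\theta=\chi(q,\cdot)$ has this property. Under \eqref{C} this is immediate. For regular $S$ it follows from \eqref{curve}, since $q\mapsto\chi(q,h)\inv\chi(q,h')$ is tangent to $S$ by multiplicativity. As $[p]_\circ$ is connected, all its points are related. Now take $\theta$ for $p=\s(c(\tau_0))$ and $q=\s(g)$, and set $k(\tau)=g\,\theta\bigl(c(\tau_0)\inv c(\tau)\bigr)$.
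\end{proof}

\begin{lemma}\label{unique}
Condition \eqref{C} implies:
\begin{equation}\tag{U}\label{U}
\text{two developments of a $\tg$-path that agree at one point are equal.}
\end{equation}
\end{lemma}

\begin{proof}
Near any point, write the two developments as $[k]$ and $[k']$ with $k,k'$ congruent on an interval $J$. If $k(\sigma)\sim k'(\sigma)$ for one $\sigma\in J$, then multiplying by $k(\sigma)\inv k(\tau)\sim k'(\sigma)\inv k'(\tau)$ gives $k(\tau)\sim k'(\tau)$ for all $\tau\in J$. The set where the developments agree is thus open and closed.
\end{proof}

\subsection{The groupoid structure on the leaf space}

Call an arrow $h$ \emph{full} if every unit $q\sim\tg(h)$ is the target of an element of $[h]$. For a $\tg$-path $c$ on $[0,1]$, set $\Delta c=c(0)\inv c(1)$. The following proposition constructs the multiplication without choosing composable representatives.

\begin{proposition}\label{key}
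Assume that \eqref{C} holds, or that $S$ is regular and \eqref{U} holds. Suppose that every $h\in G$ is a product
\[h=h_0\,\Delta c_1\cdots\Delta c_n,\]
where the $c_j$ are developable, and $h_0$ is a unit or, if \eqref{C} holds, any full arrow. Then $G/S$ is a groupoid.
\end{proposition}

\begin{proof}
In both cases we have \eqref{U} and Lemma \ref{transport}. We define two kinds of \emph{right operators}, each a map between fibers of $[\s]$.
\begin{itemize}
\item For a developable path $c$ and $[\s](x)=[\s(c(0))]$, let $R_c(x)$ be the endpoint of the development of $c$ starting at $x$.
\item If \eqref{C} holds, $h_0$ is full and $\s(g)\sim\tg(h_0)$, let $R_{h_0}[g]=[gh']$, where $h'\sim h_0$ and $\tg(h')=\s(g)$. This is well defined by \eqref{C}.
\end{itemize}
Right operators preserve $[\tg]$. Their conjugates by $[\ii]$ are the \emph{left operators}. These are maps between fibers of $[\tg]$ and preserve $[\s]$. In particular, the mirror notion of development of an $\s$-path $d$ gives an operator $L_d$ when $\ii\circ d$ is developable.

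\smallskip
\emph{Step 1: left and right operators commute.}
Let $x$ lie in the domains of $L_d$ and $R_c$. Let $\eta$ be the development of $d$ starting at $x$, and let $\xi(\sigma,\cdot)$ be the development of $c$ starting at $\eta(\sigma)$. We claim that $\xi(\cdot,1)$ is a development of $d$. This gives $L_dR_c(x)=\xi(1,1)=R_cL_d(x)$.

Fix $\sigma_0\in[0,1]$. By compactness there are $0=\tau_0<\dots<\tau_m=1$ and $\tg$-paths $k_j$ on $[\tau_{j-1},\tau_j]$, congruent to $c$, with $[k_j(\tau)]=\xi(\sigma_0,\tau)$. Their constant targets $p_j$ satisfy $p_j\sim\tg(d(\sigma_0))$. The mirror of Lemma \ref{transport} gives $\s$-paths $e_j$ with $e_j(\sigma_0)=p_j$, congruent to $d$ on a common interval $J$ that is a neighborhood of $\sigma_0$ in $[0,1]$. Set
\[\zeta_j(\sigma,\tau)=[e_j(\sigma)k_j(\tau)],\qquad(\sigma,\tau)\in J\times[\tau_{j-1},\tau_j].\]
This is a development of $d$ in the first variable and of $c$ in the second, and it agrees with $\xi$ for $\sigma=\sigma_0$. By the mirror of \eqref{U}, we have on $J$
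\[\zeta_1(\cdot,0)=\eta,\qquad\zeta_j(\cdot,\tau_j)=\zeta_{j+1}(\cdot,\tau_j).\]
By \eqref{U} and induction on $j$, each $\zeta_j$ then agrees with $\xi$ on its whole domain. So $\xi(\cdot,1)=\zeta_m(\cdot,1)$ on $J$, which proves the claim.

A left operator of the second kind has the form $L[k]=[g'k]$, where one arrow $g'$ serves for all $k$ with a given target. It therefore maps developments of $c$ to developments of $c$, and so commutes with $R_c$. Moreover $LR_{h_0}[k]=[g'kh']=R_{h_0}L[k]$. The remaining case is the mirror of one already treated.

\smallskip
\emph{Step 2: the multiplication.}
Fix a factorization of each $h\in G$ as in the statement. Set $R^h=R_{c_n}\circ\dots\circ R_{c_1}\circ R_{h_0}$, omitting $R_{h_0}$ if $h_0$ is a unit, and set $L^g=[\ii]\circ R^{g\inv}\circ[\ii]$. By construction,
\begin{equation}\label{composable}
R^h[g]=[gh]=L^g[h]\qquad\text{if }\s(g)=\tg(h).
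\end{equation}
Now assume only that $[\s(g)]=[\tg(h)]=:b$. Then $L^g(b)=[g]$ and $R^h(b)=[h]$ by \eqref{composable}, and Step 1 gives
\[R^h[g]=R^hL^g(b)=L^gR^h(b)=L^g[h].\]
The left side does not change when $g$ varies in its leaf, and the right side does not change when $h$ varies in its leaf. The common value thus defines a product $[g]\star[h]$, with target $[\tg(g)]$ and source $[\s(h)]$. It is associative, because
\[([g]\star y)\star[h]=R^hL^g(y)=L^gR^h(y)=[g]\star(y\star[h]).\]
By \eqref{composable}, $\pr$ preserves products. This also gives the axioms for units and inverses.
\end{proof}

We state the main theorem under the hypothesis
\begin{equation}\tag{H}\label{H}
\text{every connected component of every $\tg$-fiber contains a full arrow.}
\end{equation}
Units are full, so \eqref{H} holds for \emph{every} multiplicative foliation on a $\tg$-connected groupoid. It also holds for every complete foliation on an arbitrary Lie groupoid, since then all arrows are full.

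\begin{theorem}\label{main}
Let $S$ be a possibly singular multiplicative foliation on a Lie groupoid $G\rr P$. Assume that $G$ is $\tg$-connected or, more generally, that \eqref{H} holds. Then $G/S$ is a groupoid if and only if $S$ satisfies \eqref{C} and is path-complete.

In this case the groupoid structure is unique, and every groupoid morphism $f\colon G\to\mathcal G$ that is constant on the leaves induces a morphism $\bar f\colon G/S\to\mathcal G$.
\end{theorem}

\begin{remark}
If $G$ is $\tg$-connected and $S$ is regular, the proof shows that \eqref{C} can be replaced by \eqref{U}. The leaf space is then a groupoid exactly when developments exist and are unique.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{H}, each $h$ is the endpoint of a $\tg$-path $c$ that starts at a full arrow $h_0$, and $h=h_0\,\Delta c$. If $G$ is $\tg$-connected we can take $h_0=\tg(h)$. So the conditions are sufficient by Proposition \ref{key}.

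Conversely, let $G/S$ be a groupoid. Then \eqref{C} holds. Let $c$ be a $\tg$-path and let $x$ be a leaf with $[\s](x)=[\tg(c(0))]$. We claim that
\begin{equation}\label{translate}
\xi(\tau)=x\star[c(\tau)]\quad\text{is a development of $c$.}
\end{equation}
Given $\tau_0$, Lemma \ref{transport} provides a path $k$ congruent to $c$ near $\tau_0$, with $k(\tau_0)\in\xi(\tau_0)$. Then
\[[k(\tau)]=[k(\tau_0)]\star[k(\tau_0)\inv k(\tau)]=\xi(\tau_0)\star[c(\tau_0)\inv c(\tau)]=\xi(\tau),\]
as claimed. Applying \eqref{translate} to the path $c(0)\inv c$, which is congruent to $c$, shows that $c$ is developable.

Let $f$ be as in the statement, and let $\s(g)\sim\tg(h)$. Choose $c$ and $h_0$ for $h$ as above, and $h'\sim h_0$ with $\tg(h')=\s(g)$. If $k$ is congruent to $c$, then $f(k(\tau))\star f(c(\tau))\inv$ is independent of $\tau$. By \eqref{translate}, the map
\[\tau\mapsto\bar f\bigl([g]\star[c(\tau)]\bigr)\star f(c(\tau))\inv\]
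is therefore locally constant. Its value at $0$ is $f(gh')\star f(h_0)\inv=f(g)$. At $\tau=1$ we get $\bar f([g]\star[h])=f(g)\star f(h)$, so $\bar f$ is a morphism. For uniqueness, apply this to $f=\pr$, where the target carries a second groupoid structure.
\end{proof}

For regular complete foliations, the next statement is Jotz's theorem.

\begin{corollary}\label{singular}
Let $S$ be a possibly singular multiplicative foliation on any Lie groupoid, such that $\tg([g])=[\tg(g)]\cap P$ for all $g$. Then $G/S$ is a groupoid if and only if \eqref{J} holds.
\end{corollary}

\begin{proof}
The hypothesis gives \eqref{D}, \eqref{H} and path-completeness, and \eqref{C} clearly implies \eqref{J}. We assume \eqref{J} and prove \eqref{C}.

By \eqref{core}, the differential of $\tg\colon[g]\to[\tg(g)]_\circ$ at $g$ has a kernel of dimension $\dim K(\s(g))$. This number is lower semicontinuous along the leaf. As the dimension of a kernel, it is also upper semicontinuous. So the map has constant rank, and being surjective, it is a submersion. The same then holds for $\s$. In particular,
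\[\dim S(g)=\dim F(\tg(g))+\dim S(\s(g))-\dim F(\s(g))\]
depends only on $[\tg(g)]$ and $[\s(g)]$.

Let $x,y$ be leaves with $[\s](x)=[\tg](y)$. For $h\in y$ set $\mu(h)=[gh]$, where $g\in x$ and $\s(g)=\tg(h)$. By \eqref{J}, any other choice of $g$ is $ng$ with $n\in[\tg(g)]$, and $ngh\sim gh$, again by \eqref{J}. So $\mu$ is well defined. If $\kappa$ is a local section of the submersion $\s|_x$, the map $h\mapsto\kappa(\tg(h))h$ on $y$ is tangent to $S$, and $\dim S$ is constant along it. By \eqref{curve}, $\mu$ is locally constant, hence constant on $y$. This is \eqref{C}.
\end{proof}

\begin{example}\label{independent}
Return to Example \ref{family}. If $G/S$ is a groupoid, then it is a group, and $\bar d\colon G/S\to\R^n$ is a homomorphism by Theorem \ref{main}. Its kernel is trivial and its image is open, so it is bijective. Thus $G/S$ is a groupoid if and only if every $P_v$ is nonempty and connected.

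(a) For $P=(0,1)$, the foliation is simple and satisfies \eqref{C}, but $G/S=(-1,1)$ is not a groupoid. So $S$ is not path-complete.

(b) Let $P=\R^2\setminus\{(r,0)\mid|r|\geq1\}$. Then $P_v$ is connected, except for $v=(r,0)$ with $|r|\geq2$, where it consists of two half-planes. So $G/S$ is not a groupoid, although \eqref{J} holds. Yet $S$ is path-complete. Indeed, let $c(\tau)=(p_0,\gamma(\tau))$. Every leaf contains arrows $(p,q)$ with $q$ arbitrarily far from the horizontal axis. For $q$ far enough, $k(\tau)=(p,q+\gamma(\tau)-\gamma(0))$ is a $\tg$-path. It is locally congruent to $c$, because $P_v$ is connected for $|v|<2$.
\end{example}

\begin{example}\label{disconnected}
Hypothesis \eqref{H} cannot be omitted. Take for $G$ an \'etale equivalence relation and $S=TG$. All $\tg$-paths are constant, so $S$ is path-complete.

(a) On $P=\R\times\{1,2,3\}$, identify $(r,1)$ with $(r,2)$ for $r<0$, and $(r,2)$ with $(r,3)$ for $r>0$. The leaves are labelled by the pairs $(i,j)$ with $|i-j|\leq1$, and \eqref{C} holds. No leaf can be the product of $(1,2)$ and $(2,3)$.

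(b) On $P=\R$, identify $r$ with $-r$ for $r\in\bigcup_{j=1}^4(2j,2j+1)$. There are nine leaves, and any product of two non-units of $G$ is a unit. So every group structure on $G/S$ with the induced unit and inversion makes $\pr$ a morphism. Both $\Z/9$ and $(\Z/3)^2$ occur.
\end{example}

\subsection{Smooth leaf spaces}

In this subsection, \emph{$G$ is $\tg$-connected and $S$ is regular}.

Suppose first that $S$ is weakly simple, and write $Q=G/S$ and $B=P/S$. The map $[\tg]\colon Q\to Q$ is a smooth idempotent. So $B$ is a submanifold of $Q$, and $\pr\colon P\to B$ and $[\s],[\tg]\colon Q\to B$ are submersions. Set $\bar A=\ker T[\tg]|_B$.

Since $T\s$ and $T\tg$ map the fibers of $S$ onto those of $F$, lifts of tangent vectors can be corrected by elements of $S$. This has two consequences. First,
\begin{equation}\label{omega}
\pr\times\pr\colon G\times_PG\to Q\times_BQ\quad\text{is a submersion.}
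\end{equation}
We denote its open image by $\Omega$. Second, $T\pr$ maps $T_g^\tg G$ onto $\ker T_{[g]}[\tg]$. By \eqref{core}, there is thus an isomorphism
\[\lambda_g\colon\bar A_{[\s(g)]}\to\ker T_{[g]}[\tg],\qquad\lambda_g(T\pr(a))=T\pr(T\ell_g(a)).\]

\begin{lemma}
The map $\lambda_g$ depends only on the leaf $[g]$.
\end{lemma}

\begin{proof}
Let $g(u)$ be a curve in a leaf, set $q(u)=\s(g(u))$, and take $\chi$ as in Lemma \ref{transport} at $p=q(0)$. The curve $u\mapsto g(u)\chi(q(u),h)$ is tangent to $S$. For small $u$ and $h$ near $p$, we therefore have
\[[g(u)\chi(q(u),h)]=[g(0)h],\qquad[\chi(q(u),h)]=[h].\]
Differentiating both identities at $h=p$ gives $\lambda_{g(u)}=\lambda_{g(0)}$.
\end{proof}

A section $\bar a$ of $\bar A$ thus defines a vector field $\bar a^l(x)=\lambda_x\bigl(\bar a([\s](x))\bigr)$ on $Q$, tangent to the $[\tg]$-fibers, whether or not $Q$ is a groupoid. A \emph{lift} of $\bar a$ is a section $a$ of $AG$ with $T\pr\circ a=\bar a\circ\pr$. Lifts exist and $a^l$ is $\pr$-related to $\bar a^l$. So $\bar a^l$ is smooth, and it is $[\s]$-related to the vector field $T[\s]\circ\bar a$ on $B$.

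\begin{theorem}\label{smooth}
Let $S$ be a weakly simple multiplicative foliation on a $\tg$-connected Lie groupoid, with $B$ Hausdorff. The following are equivalent.
\begin{enumerate}
\item $Q$ is a groupoid.
\item $Q\rr B$ is a Lie groupoid, with possibly non-Hausdorff space of arrows, and $\pr$ is a morphism.
\item The $[\tg]$-fibers are Hausdorff and $S$ is path-complete.
\item The $[\tg]$-fibers are Hausdorff and $\bar a^l$ is complete for every compactly supported section $\bar a$ of $\bar A$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a $\tg$-path $c$, set
\[\delta c(\tau)=\left.\frac{d}{d\sigma}\right|_{\sigma=\tau}[c(\tau)\inv c(\sigma)]\in\bar A_{[\s(c(\tau))]}.\]
Congruent paths have the same $\delta$, so each development of $c$ satisfies $\dot\xi=\lambda_\xi(\delta c)$. Locally in $\tau$ we can write $\delta c(\tau)=\sum_jf_j(\tau)\,\bar a_j([\s(c(\tau))])$, and the developments are then integral curves of $\sum_jf_j(\tau)\bar a_j^l$. Hence \eqref{U} holds if the $[\tg]$-fibers are Hausdorff. Also, if $a$ lifts $\bar a$, then the developments of an integral curve of $a^l$ are integral curves of $\bar a^l$.

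\smallskip
(1)$\Rightarrow$(3). Path-completeness follows from Theorem \ref{main}. By \eqref{omega}, the multiplication is smooth on $\Omega$, which contains all pairs $(x\inv,x)$ and $(x,[\s](x))$. Let a sequence $z_j$ in a $[\tg]$-fiber converge to two points $x$ and $y$ of that fiber. Since $B$ is Hausdorff, $[\s](x)=[\s](y)=:b$. Both $x\inv\star z_j$ and $y\inv\star z_j$ converge to $b$. Hence so does the constant sequence
\[x\inv\star y=(x\inv\star z_j)\star(y\inv\star z_j)\inv.\]
Points of $Q$ are closed, so $x\inv\star y=b$ and $x=y$.

\smallskip
(3)$\Rightarrow$(4). Let $a$ lift a compactly supported section $\bar a$. Since $P\to B$ is open, there is $\varepsilon>0$ such that each $b\in\operatorname{supp}\bar a$ has a preimage in $P$ from which the integral curves of $\pm a^l$ exist for time $\varepsilon$. Their developments are integral curves of $\pm\bar a^l$ on $[0,\varepsilon]$, starting at any prescribed point of $[\s]\inv(b)$. At all other points $\bar a^l$ vanishes. The existence time is thus uniform, and $\bar a^l$ is complete.

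\smallskip
(4)$\Rightarrow$(1). Let $a$ lift a compactly supported section $\bar a$, and let $c\colon[0,1]\to G$ be an integral curve of $a^l$. Let $\xi$ be any integral curve of $\bar a^l$ with $[\s](\xi(0))=[\s(c(0))]$. Then $[\s](\xi(\tau))=[\s(c(\tau))]$ for all $\tau$, since both are integral curves of $T[\s]\circ\bar a$. By Lemma \ref{transport}, $c$ has a local development through each $\xi(\tau_0)$. This is an integral curve of $\bar a^l$, so it agrees with $\xi$ near $\tau_0$. Hence $c$ is developable.

The vector fields $a^l$ of this type span $T^\tg G$, and the $\tg$-fibers are connected. So each $h$ is reached from $\tg(h)$ by following finitely many such curves $c_j$, that is, $h=\tg(h)\,\Delta c_1\cdots\Delta c_n$. Proposition \ref{key} applies.

\smallskip
(1)$\Rightarrow$(2). We may use (4). Let $\Phi$ be a composition of flows of vector fields $\bar a^l$ with $\bar a$ compactly supported. It is a diffeomorphism of $Q$ that preserves $[\tg]$. An integral curve of $\bar a^l$ is locally the projection of an integral curve of $a^l$, so its left translates are integral curves of $\bar a^l$ by \eqref{translate}. It follows that
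\[x\star y=\Phi\bigl(x\star\Phi\inv(y)\bigr).\]
Given a composable pair $(x_0,y_0)$, the previous paragraph provides $\Phi$ with $\Phi([\tg](y_0))=y_0$. Then $(x_0,\Phi\inv(y_0))\in\Omega$, so the multiplication is smooth near $(x_0,y_0)$. The other structure maps are smooth because $\pr$ is a submersion. The implication (2)$\Rightarrow$(1) is trivial.
\end{proof}

\begin{corollary}\label{simple}
Let $S$ be a simple multiplicative foliation on a $\tg$-connected Lie groupoid. Then $G/S$ is a Lie groupoid, with $\pr$ a morphism, if and only if $S$ is path-complete. This is the case if $S$ is complete. It is also the case if $([\tg],[\s])\colon Q\to B\times B$ is proper, for instance if $Q$ is compact.
\end{corollary}

\begin{proof}
Apply Theorem \ref{smooth}. In the proper case, each vector field in (4) has compact support on every $[\tg]$-fiber.
\end{proof}

\begin{remark}
For complete $S$ in the setting of Theorem \ref{smooth}, condition \eqref{J} says exactly that the $[\tg]$-fibers are Hausdorff. In Zambon's counterexample \cite[Example 3.19]{Jot12}, one of these fibers is not.

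The connectedness assumption is needed. Let $G$ be the bundle of groups over the circle with fiber $\Z/3$ and monodromy $-1$. Then $S=TG$ is complete and simple, but \eqref{C} fails, since $1\sim-1$ and $1+1\not\sim1-1$.
\end{remark}

\subsubsection*{\textbf{The closed kernel criterion}}
We no longer assume that the leaf space is a manifold. Let $N=\pr\inv(P/S)$ be the union of the leaves through the units.

\begin{proposition}\label{cartan}
Let $S$ be a regular multiplicative foliation on a $\tg$-connected Lie groupoid such that $G/S$ is a groupoid. Then $S$ is simple if and only if $F$ is simple and $N$ is closed in $G$.
\end{proposition}

\begin{proof}
If $S$ is simple, then $F$ is simple, and $B$ is a retract of the Hausdorff space $Q$. So $B$ and $N$ are closed.

Conversely, assume that $F$ is simple and $N$ is closed. As the kernel of $\pr$, the set $N$ is a subgroupoid. Fix $g\in G$ and set $p=\s(g)$. Choose a normed vector space $E$ of parallel sections near $p$ that maps isomorphically onto $A_pG/K(p)$. Choose also a vector space $E'$ of sections of $K$ that maps isomorphically onto $K(p)$.

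\smallskip
\emph{Step 1: if $(q,v)\in P\times E$ is close to $(p,0)$ and $\phi^v(q)\in N$, then $v=0$.}
Since $F$ is simple, $p$ has arbitrarily small neighborhoods that meet each leaf of $F$ in at most one plaque. Choose such a neighborhood $U$, a smaller neighborhood $U'$ and $\varepsilon>0$ so that, for $|v|\leq\varepsilon$, the map $\phi^v$ is defined on $U$ and $\s(\phi^v(U'))\subseteq U$.

Suppose that $(q_j,v_j)\to(p,0)$, with $q_j\in U'$, $0<|v_j|\leq\varepsilon$ and $\phi^{v_j}(q_j)\in N$. As $\phi^{v_j}$ preserves $S$, it maps the whole plaque $U\cap[q_j]_\circ$ into $N$. If $n=\phi^{mv_j}(q_j)$ lies in $N$ and $(m+1)|v_j|\leq\varepsilon$, then $\s(n)$ lies in this plaque, and so
\[\phi^{(m+1)v_j}(q_j)=n\,\phi^{v_j}(\s(n))\in N.\]
By induction, $\phi^{mv_j}(q_j)\in N$ for all integers $m\geq0$ with $m|v_j|\leq\varepsilon$. Pass to a subsequence with $v_j/|v_j|\to v\neq0$. Since $N$ is closed, we obtain
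\[\phi^{\tau v}(p)\in N\cap\tg\inv(p)\subseteq[p]\qquad\text{for }0\leq\tau\leq\varepsilon.\]
Hence $v(p)\in K(p)$, contrary to the choice of $E$.

\smallskip
\emph{Step 2: $S$ is weakly simple.}
Let $\Sigma\ni\tg(g)$ be the image of a local section of $P\to P/F$. The submanifold $\tg\inv(\Sigma)$ is transverse to $S$, so it contains a submanifold $Y\ni g$ with $T_gY\oplus S(g)=T_gG$. We show that a neighborhood of $g$ in $Y$ meets each leaf at most once.

Otherwise there are points $g_j\neq g_j'$ of $Y$, both converging to $g$, with $g_j\sim g_j'$. Their targets are equal by the choice of $\Sigma$, and $g_j\inv g_j'\in N$ converges to $p$. The map $P\times E\times E'\to G$, $(q,v,w)\mapsto\phi^w(\phi^v(q))$, is a local diffeomorphism at $(p,0,0)$. So
\[g_j\inv g_j'=\phi^{w_j}(\phi^{v_j}(q_j))\quad\text{with }(q_j,v_j,w_j)\to(p,0,0).\]
Since $w_j^l$ is a section of $S$, we have $\phi^{v_j}(q_j)\in N$, and $v_j=0$ for large $j$ by Step 1. Then $g_j'=\phi^{w_j}(g_j)$, so $g_j$ and $g_j'$ eventually lie in the same plaque of a fixed foliated chart at $g$. Near $g$, however, $Y$ meets each plaque at most once.

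\smallskip
\emph{Step 3: $Q$ is Hausdorff.}
The manifold $B=P/F$ is Hausdorff, so $Q$ is a Lie groupoid by Theorem \ref{smooth}. Moreover $B$ is closed in $Q$, because $N$ is closed. The diagonal of $Q$ is the preimage of $B$ under the map $(x,y)\mapsto x\inv\star y$, which is continuous on the closed set $\{[\tg](x)=[\tg](y)\}$. So the diagonal is closed.
\end{proof}

For complete foliations, the hypothesis that $G/S$ is a groupoid can be replaced by a condition on the infinitesimal data.

\begin{theorem}\label{closed}
Let $S$ be a complete regular multiplicative foliation on a $\tg$-connected Lie groupoid $G\rr P$. The following are equivalent.
\begin{enumerate}
\item $G/S\rr P/S$ is a Hausdorff Lie groupoid, and $\pr$ is a morphism and a submersion.
\item $S$ is simple.
\item $F$ is simple, $\nabla$ has trivial holonomy, and $N$ is closed in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
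Corollary \ref{simple} gives (1)$\Leftrightarrow$(2). If these hold, then $F$ is simple and $N$ is closed by Proposition \ref{cartan}. The lifts of sections of $\bar A$ are global parallel sections that span $AG$, so $\nabla$ has trivial holonomy.

Assume (3). By Corollary \ref{singular} and Proposition \ref{cartan}, it suffices to prove \eqref{J}. We need two preparations.

First, $AG$ is spanned by global parallel sections. To see this, take a compactly supported section of $AG/K$ over the image of a local section of $P\to P/F$. Extend it by parallel transport along the leaves that meet this image, and by zero elsewhere. Then lift it to $AG$, adding a section of $K$ if needed.

Second, call a piecewise smooth path \emph{leafwise} if it is tangent to $S$. Pointwise products and inverses of leafwise paths are leafwise. For each leafwise path $\gamma\colon[0,1]\to P$ there is a continuous map
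\[\mu\colon[0,1]\times\tg\inv(\gamma(0))\to G\]
such that $\mu(\cdot,h)$ is a leafwise path that starts at $h$ and projects to $\gamma$ under $\tg$. Indeed, choose complete sections of $S$ that are $\tg$-related to a local frame of $F$ near a point $q$. Compositions of their flows identify the whole fiber $\tg\inv(q)$ with the fibers over a neighborhood of $q$ in $[q]_\circ$, moving each point within its leaf. Finitely many such neighborhoods cover $\gamma$.

\smallskip
\emph{Step 1: $gn\sim g$ if $n\in N$ and $\s(g)=\tg(n)$.}
Choose a leafwise path $n(u)$ from $n$ to a unit. By the mirror of the lifting property, there is a leafwise path $g(u)$ starting at $g$ with $\s(g(u))=\tg(n(u))$. The path $g(u)n(u)$ shows that $gn\sim g(1)\sim g$. In particular, $N$ is a subgroupoid.

\smallskip
\emph{Step 2: $g\inv g'\in N$ if $g\sim g'$ and $\tg(g)=\tg(g')=p$.}
We use the following remark. If two leafwise paths $k,k'$ have the same initial point and the same $\tg$-projection, then $k\inv k'$ is a leafwise path starting at a unit, and so
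\begin{equation}\label{ends}
k(1)\inv k'(1)\in N.
\end{equation}
Let $\gamma$ be the $\tg$-projection of a leafwise path from $g$ to $g'$. It is a loop at $p$. With $\mu$ as above, set
\[f(h)=h\inv\mu(1,h),\qquad h\in\tg\inv(p).\]
By \eqref{ends} we have $\mu(1,g)\inv g'\in N$, so it suffices to show that $f$ takes values in $N$. The set $f\inv(N)$ is closed and contains $p$. Since $\tg\inv(p)$ is connected, it remains to show that this set is open.

Let $f(h)\in N$, and fix a leafwise path $\nu$ from $f(h)$ to a unit. Choose a finite-dimensional space of global parallel sections that spans $A_{\s(h)}G$. As $a$ ranges over a neighborhood of $0$ in this space, the points $h'=\phi^a(h)$ fill a neighborhood of $h$ in $\tg\inv(p)$. The partially defined map
\[C^a=\ii\circ\phi^a\circ\ii\circ\phi^a,\qquad C^a(k)=\phi^a(\tg(k))\inv\,k\,\phi^a(\s(k)),\]
preserves $S$ and sends units to units. For small $a$ it is defined along $\nu$, so $C^a(f(h))\in N$. Also, for small $a$, the path $\phi^a(\mu(\cdot,h))$ is defined, is leafwise, starts at $h'$ and projects to $\gamma$. By \eqref{ends}, $\mu(1,h')=\phi^a(\mu(1,h))\,n$ with $n\in N$. Therefore
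\[f(h')=\phi^a(h)\inv\phi^a(\mu(1,h))\,n=C^a(f(h))\,n\in N.\]
This proves Step 2.

Since $N\cap\s\inv(p)=[p]\cap\s\inv(p)$, the mirrors of Steps 1 and 2 are the two inclusions in \eqref{J}.
\end{proof}

\begin{remark}
No condition in (3) follows from the other two. Only the first fails for a non-simple regular foliation on a unit groupoid $P\rr P$. Only the second fails for the horizontal foliation of the flat M\"obius line bundle, viewed as a bundle of groups. Only the third fails for a dense winding of the torus group. Example \ref{independent}(b) satisfies (3), so completeness cannot be weakened to path-completeness in this theorem.
\end{remark}

\section{An application to Dirac groupoids}

A \emph{Dirac groupoid} \cite{Ort13} is a Lie groupoid $G\rr P$ with a Dirac structure $\mathsf D$ that is a subgroupoid of $TG\oplus T^*G$. Its characteristic distribution $S=\{v\mid(v,0)\in\mathsf D\}$ is multiplicative \cite[Proposition 4.3]{Jot12}. If $S$ has constant rank, it is involutive. If it is moreover simple, then by \cite{Cou90} there is a unique Poisson structure $\pi$ on $Q=G/S$ for which $\pr$ is a forward Dirac map, and
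\begin{equation}\label{dirac}
\mathsf D(g)=\{(v,\pr^*\alpha)\mid v\in T_gG,\ \alpha\in T^*_{[g]}Q,\ T\pr(v)=\pi^\sharp(\alpha)\}.
\end{equation}
Jotz \cite[Theorem 4.4]{Jot12} shows that $(Q,\pi)$ is a Poisson groupoid if $S$ is complete and satisfies \eqref{J}. For $\tg$-connected groupoids we obtain a necessary and sufficient condition.

\begin{theorem}
Let $(G\rr P,\mathsf D)$ be a $\tg$-connected Dirac groupoid whose characteristic distribution $S$ is a simple foliation. Then $(G/S,\pi)$ is a Poisson groupoid, with $\pr$ a groupoid morphism, if and only if $S$ is path-complete. In particular, this holds if $S$ is complete or if $G/S$ is compact.
\end{theorem}

\begin{proof}
By Corollary \ref{simple}, we only have to show that $\pi$ is multiplicative when $Q$ is a Lie groupoid. This means that $\pi^\sharp\colon T^*Q\to TQ$ is a groupoid morphism \cite[Chapter 11]{Mac05}.

Since $\mathsf D$ is closed under source and target, \eqref{pullback} and \eqref{dirac} show that $\pi^\sharp$ commutes with the source and target maps. Let $Z$ be the set of pairs $(x,y)\in Q\times_BQ$ such that
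\[\pi^\sharp(\alpha\star\beta)=\pi^\sharp(\alpha)\star\pi^\sharp(\beta)\quad\text{for all composable }\alpha\in T_x^*Q,\ \beta\in T_y^*Q.\]
It is the zero set of a vector bundle map, hence closed.

We check that $\Omega\subseteq Z$, by the computation used in \cite{Jot12}. Let $g,h$ be composable, and let $\alpha,\beta$ be composable covectors at $[g],[h]$. By \eqref{omega}, the pair $(\pi^\sharp(\alpha),\pi^\sharp(\beta))$ lifts to composable vectors $v\in T_gG$ and $w\in T_hG$. The elements $(v,\pr^*\alpha)$ and $(w,\pr^*\beta)$ lie in $\mathsf D$, hence so does their product $(v\star w,\pr^*(\alpha\star\beta))$. By \eqref{dirac}, $([g],[h])\in Z$.

Since $\Omega$ may be a proper subset of $Q\times_BQ$, one more step is needed. Fix $x\in Q$, set $b=[\s](x)$, and consider the closed subset
\[Z_x=\{y\in[\tg]\inv(b)\mid(x,y)\in Z\},\]
which contains $b$. Let $y\in Z_x$. If $z$ is close to the unit $[\s](y)$ in its $[\tg]$-fiber, then $(y,z)$ and $(x\star y,z)$ lie in $\Omega$. As $\hat\s$ is fiberwise surjective, each covector at $y\star z$ is a product $\beta\star\gamma$ of covectors at $y$ and $z$. If $\alpha\in T_x^*Q$ is composable with it, then
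\begin{align*}
\pi^\sharp(\alpha\star\beta\star\gamma)&=\pi^\sharp(\alpha\star\beta)\star\pi^\sharp(\gamma)\\
&=\pi^\sharp(\alpha)\star\pi^\sharp(\beta)\star\pi^\sharp(\gamma)=\pi^\sharp(\alpha)\star\pi^\sharp(\beta\star\gamma).
\end{align*}
So $y\star z\in Z_x$, and $Z_x$ is open. The fiber $[\tg]\inv(b)$ is connected, because it is the union of the connected sets $\pr(\tg\inv(p))$ with $[p]=b$, all of which contain $b$. Hence $Z_x$ is the whole fiber, and $Z=Q\times_BQ$.
\end{proof}

\end{document}
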